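\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dio}{\operatorname{dioph}}
\newcommand{\ddim}{\operatorname{d-dim}}
\newcommand{\pole}{\operatorname{pole}}
\newcommand{\Pole}{\operatorname{Pole}}

\begin{document}

\title{A short proof of Koll\'ar's dichotomy for diophantine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A subset of a field $K$ is {\it diophantine} if it has the form
$$
\dio(X,\pi):=\pi\bigl(X(K)\bigr)
$$
for a $K$-variety $X$, not necessarily irreducible, and a morphism $\pi:X\to\A^1_K$.

Koll\'ar \cite{Kol08} found strong restrictions on these sets when $K$ is the function field of a curve over an uncountable large field $k$ of characteristic $0$. Here {\it large} means that $k$-points are Zariski dense on every irreducible $k$-variety that has a smooth one. The fields $\mathbb C$, $\mathbb R$ and $\mathbb Q_p$ qualify.

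This note gives a simpler proof of his theorem. It needs no results on rationally connected varieties, only resolution of singularities and the basic deformation theory of maps from curves.

Throughout, $k$ is an uncountable large field of characteristic $0$, $B$ is a smooth, projective, geometrically irreducible $k$-curve, and $K=k(B)$. Two applications from \cite{Kol08} show what the theorem is for.

\begin{cor}\label{poly.cor}
The polynomials do not form a diophantine subset of $k(t)$.
\end{cor}

\begin{cor}\label{sub.cor}
If $B\to B'$ is a morphism of degree $>1$ onto a smooth projective $k$-curve, then $k(B')$ is not diophantine in $k(B)$.
\end{cor}

\begin{say}[Diophantine dimension and poles]
Let $D$ be a set of $k$-points on a countable union of $k$-varieties. Its {\it diophantine dimension} $\ddim_kD$ is the least $n$ for which countably many $k$-subvarieties of dimension $\le n$ cover $D$, and is $\infty$ if no such $n$ exists. Morphisms cannot increase it, and injective morphisms preserve it.

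We apply this to subsets of $K$, viewed as sets of $k$-points of $\Hom(B,\p^1)$. In \cite{Kol08} a function is replaced by its graph in the Chow variety of $B\times\p^1$. Taking graphs is injective, so the dimension is the same.

Write $\pole(f)$ for the polar divisor of $f\in K$. For $D\subset K$, those $\pole(f)$, $f\in D$, that have degree $j$ form a subset $\Pole_j(D)$ of the symmetric power $S^jB$. The image of $S^mB$ under multiplication of divisors by $r$ is written $r\cdot S^mB$.
\end{say}

\begin{thm}[{\cite[Thm.4]{Kol08}}]\label{main.thm}
Let $D=\dio(X,\pi)$, where $X$ is a possibly reducible $K$-variety of dimension $n$. If $\ddim_kD>n$, then $\ddim_kD=\infty$. Moreover, there are then $P_a\in S^aB$ and $r>0$ with the following property. For each $m>0$ one can find a smooth irreducible $k$-variety $D_m$ and a morphism $\rho_m:D_m\to S^{a+rm}B$ for which
\begin{enumerate}
\item $D_m(k)\ne\emptyset$,
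\item $\rho_m(D_m(k))\subset\Pole_{a+rm}(D)$, and
\item $P_a+r\cdot S^mB$ lies in the Zariski closure of $\rho_m(D_m(k))$.
\end{enumerate}
\end{thm}

Geometric irreducibility of $B$ is implicit in \cite{Kol08} and cannot be dropped. Indeed, the curve $x^3+y^3=1$ defines $\mathbb C\subset\mathbb C(t)$, which has diophantine dimension $2$ over $\mathbb R$.

\begin{say}[Proof of the Corollaries]
We recall the deduction from \cite{Kol08}. Both sets are infinite dimensional $k$-vector spaces, so their diophantine dimension is infinite. If they were diophantine, then every divisor $P_a+rb$ would be a limit of their polar divisors. In the first case these limits are supported at $\infty$, and in the second they are pulled back from $B'$. Neither holds for $P_a+rb$ when $b$ is general.\qed
\end{say}

\begin{say}[Plan of the proof and earlier work]
By a {\it rational curve} on a variety $V$ we mean any morphism $\p^1\to V$. Over an algebraically closed field, call $Z\subset V$ a {\it star with center $y$} if it is the closure of the image of a morphism
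$$
H\times\p^1\to V,\qquad H\times\{0\}\mapsto y,
$$
where $H$ is an irreducible variety. A star may have many centers.

We keep the plan of \cite{Kol08}. A large family of sections over $B$ breaks off rational curves, as in \cite{Mor79,GHMS05}. Attaching such curves to a section and smoothing then produces new sections with many poles. To carry this out, \cite{Kol08} quotes three substantial results:
\begin{enumerate}
\item the existence and properties of the maximal rationally connected fibration \cite{Cam92,KMM92};
\item the existence of embedded very free curves through every point of a smooth projective rationally connected variety \cite{KMM92};
\item the construction of embedded combs with positive normal bundle over nonclosed fields \cite[Thm.16]{Kol04}.
\end{enumerate}
None of them is used here. In place of (1) and (2) we take a star of maximal dimension (\ref{star.lem}). In place of (3) we apply the residue theorem on $B$. Both steps rest on a single dimension estimate for one explicit family of curves (\ref{comb.pf}). We also follow just one $K$-point, which is generic over a countable subfield. This removes the decomposition of the space of sections into families with very dense sets of $k$-points.

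The ideas behind these shortcuts have earlier sources. The count (\ref{comb.lem}.1) is due to Koll\'ar, Miyaoka and Mori \cite{KMM92}; see \cite[II.7.9]{Kol96}. The statement (\ref{star.lem}) follows from their theory, and our proof is a variant of their comb argument; compare \cite[IV.3.9--10]{Kol96}. That the tangent directions of teeth can kill obstructions was discovered by Graber, Harris and Starr \cite{GHS03}, and (\ref{comb.lem}.2) is a version of this for maps. Similar residue conditions occur in \cite{RS24}. Conjugate teeth are parametrized by a Weil restriction in \cite{Kol02}. Finally, (\ref{dim.lem}) adapts a known trick with ratios in large fields; see \cite{Feh10,Wal21}.

The two halves of the proof are as follows.
\end{say}

\begin{prop}\label{get.prop}
Let $D=\dio(X,\pi)$ with $\ddim_kD>n=\dim X$. Then there are a projective $K$-variety $Z$, a smooth open subset $Z^0\subset Z$, a point $p\in Z^0(K)$ and a nonconstant morphism $f:Z\to\p^1_K$ such that
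\begin{enumerate}
\item $Z_{\bar K}$ is a star with center $p$, and
\item $f(Z^0(K))\subset D$.
\end{enumerate}
\end{prop}

\begin{prop}\label{use.prop}
Let $D\subset K$ be a subset for which $Z,Z^0,p,f$ as in (\ref{get.prop}) exist. Then (\ref{main.thm}.1--3) can be satisfied with $P_a=\pole f(p)$, for some $r>0$ and all $m>0$.
\end{prop}

\begin{say}[Spaces of sections and free curves]\label{facts}
Besides resolution of singularities, we use the following standard facts. All fields have characteristic $0$.

(1) Let $Q$ be a smooth variety, $\C\to Q$ a flat projective family of reduced curves and $\mathcal Y\to\C$ a smooth quasi-projective morphism. The pairs $(\tau,\phi)$, where $\tau\in Q$ and $\phi$ is a section of $\mathcal Y$ over $\C_\tau$, form an open subscheme $M$ of a relative Hilbert scheme. Put $E=\phi^*T_{\mathcal Y/\C}$. The tangent space at $\phi$ to the fiber of $M\to Q$ is $H^0(E)$, and
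$$
\dim_\phi M\ge h^0(E)-h^1(E)+\dim Q.
$$
See \cite[I.2.15, II.1.7]{Kol96}.

(2) A rational curve $g$ on a smooth variety $V$ is {\it free} if $g^*T_V$ is globally generated, and {\it very free} if $g^*T_V(-1)$ is. On $\Hom(\p^1,V)$, the map $g\mapsto g(0)\in V$ is smooth at free curves. The map $g\mapsto g'(0)$ to the total space of $T_V$ is smooth at very free curves. The same holds for curves in the fibers of a smooth morphism $Y\to B$, with targets $Y$ and $T_{Y/B}$. Indeed, the obstruction groups $H^1(g^*T_V(-1))$ and $H^1(g^*T_V(-2))$, respectively, vanish \cite[II.3.5]{Kol96}.

(3) Let $V$ be an irreducible variety over $F$ and $\Omega\supset F$ an algebraically closed field. A point of $V(\Omega)$ is {\it generic over $F$} if it lies on no proper closed $F$-subvariety. If $V$ is smooth, every rational curve through such a point is free. If a smooth variety is a star, a general member of the defining family is very free. In both cases, generic smoothness of the evaluation map shows that the relevant bundle on $\p^1$ is generated by global sections at one point, hence everywhere \cite[II.3.10--11]{Kol96}.
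\end{say}

\begin{say}[Combs]\label{comb.say}
In this paragraph the ground field may be any field of characteristic $0$. Let $Y\to B$ be smooth and quasi-projective, with a section $\sigma$. Put
$$
N=\sigma^*T_{Y/B},\qquad h=h^1(B,N)=h^0(B,\omega_B\otimes N^*).
$$
Fix a nonconstant rational function $t$ on $B$, and let $B^0$ be the open set where $t$ is regular and $dt\ne0$. A {\it tooth} at $b\in B^0$ is a free curve $g:\p^1\to Y_b$ with $g(0)=\sigma(b)$. It defines a linear form
$$
\eta\mapsto\eta(g):=\bigl\langle(\eta/dt)(b),\,g'(0)\bigr\rangle
\quad\mbox{on }H^0(B,\omega_B\otimes N^*).
$$

Let $Q$ be the smooth $2\mu$-dimensional variety of unordered $\mu$-tuples
$$
\tau=\{(b_1,\epsilon_1),\dots,(b_\mu,\epsilon_\mu)\}\subset B^0\times\A^1
$$
with distinct $b_i$. Let $\C$ be the blow-up of $Q\times B$ along $\{(\tau,b):(b,0)\in\tau\}$. After ordering the points, which is an \'etale base change, $\C$ is given near $b_i$ by
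$$
\bigl(t-t(b_i)\bigr)\,z=\epsilon_i,\qquad z\in\p^1.
\eqno{(*)}
$$
So $\C\to Q$ is flat. The fiber $\C_\tau$ consists of $B$ and of one $\p^1$, attached at $z=0$, over each $b_i$ with $\epsilon_i=0$.

Let $M$ be the scheme of pairs $(\tau,\phi)$, where $\phi:\C_\tau\to Y$ is a $B$-morphism. This is (\ref{facts}.1) for $\mathcal Y=\C\times_BY$. A point of $M$ with all $\epsilon_i\ne0$ gives a section of $Y\to B$. At the other extreme, $\sigma$ and teeth $g_1,\dots,g_\mu$ at distinct points $b_i$ glue to a point of $M$ with all $\epsilon_i=0$. We call such a point a {\it comb}.
\end{say}

\begin{lem}\label{comb.lem}
Let $\phi$ be a comb with teeth $g_1,\dots,g_\mu$, over an algebraically closed field.
\begin{enumerate}
\item Suppose that $\mu>h+\rank N$, and let $b_0\in B\setminus\{b_1,\dots,b_\mu\}$. Then there is an irreducible family of sections through $\sigma(b_0)$ such that the closure of their union contains some $g_i(\p^1)$.
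\item Suppose that for every $\eta\ne0$ at least two of the $\eta(g_i)$ are nonzero. Then $M$ is smooth at $\phi$, and no $\epsilon_i$ vanishes identically near $\phi$.
\end{enumerate}
\end{lem}

The proof, which uses only (\ref{facts}.1), is given in (\ref{comb.pf}).

\begin{say}[Proof of (\ref{get.prop})]
Choose a countable subfield $k_0\subset k$ such that $B$ is defined over $k_0$ and $X,\pi$ are defined over $K_0=k_0(B)$. There are only countably many $k_0$-subvarieties of $\Hom(B,\p^1)$. Hence, for some $p\in X(K)$, the function $\pi(p)$ lies on none of dimension $\le n$.

Let $X_1\subset X$ be the smallest closed $K_0$-subvariety containing $p$. Choose a smooth projective $k_0$-variety $\mathcal V$ with function field $K_0(X_1)$, on which the projection to $B$ is a morphism and $\pi$ defines a morphism $f:\mathcal V\to\p^1$. The generic fiber $V$ of $\mathcal V\to B$ is smooth of dimension $\le n$, and shares a dense open subset $V^0$ with $X_1$. Since $p$ is generic over $K_0$, it lies in $V^0(K)$. It extends to a section $\sigma$ defined over $k$.

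Let $\Sigma$ be the smallest closed $k_0$-subvariety containing $\sigma$ in the scheme of sections of $\mathcal V\to B$. Composition with $f$ gives
$$
f_*:\Sigma\to\Hom(B,\p^1).
$$
The image contains $\pi(p)$, so it has dimension $>n$. As $\sigma$ is generic in $\Sigma$ over $k_0$, the fiber of $f_*$ through $\sigma$ has dimension $<\dim\Sigma-n$.

Now extend scalars from $k_0$ to $\Omega=\bar K$. The inclusion $K\subset\Omega$ defines a point $b\in B(\Omega)$, for which $\mathcal V_b=V_\Omega$ and $\sigma(b)=p$. The sections in $\Sigma_\Omega$ that take the value $p$ at $b$ form a closed subset of dimension $\ge\dim\Sigma-n$ at $\sigma$. This subset therefore contains an irreducible curve on which $f_*$ is nonconstant.

Let $\Gamma$ be the smooth projective model of that curve. By blowing up points, resolve the evaluation map $\Gamma\times B\dashrightarrow\mathcal V_\Omega$ to a morphism $u:G\to\mathcal V_\Omega$. The map $f\circ u$ has positive degree on a general fiber of $G\to B$, hence also on the fiber $G_b$. This fiber is connected. It consists of exceptional rational curves and of the strict transform of $\Gamma\times\{b\}$, which $u$ contracts to $p$. Thus $f$ is nonconstant on the set $[p]\subset V(\Omega)$ of points that can be joined to $p$ by a chain of rational curves.

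The closure of $[p]$ is invariant under $\operatorname{Gal}(\bar K/K)$, so it comes from a subvariety $Z\subset V_K$. By (\ref{star.lem}), $Z_{\bar K}$ is a star with center $p$ and is smooth at $p$. Take for $Z^0$ the smooth locus of $Z\cap V^0_K$. Then $Z^0\subset X$ and $f=\pi$ on $Z^0$, which gives (\ref{get.prop}.2).\qed
\end{say}

\begin{lem}\label{star.lem}
Let $V$ be a smooth, projective, irreducible variety over a countable field $K_0$ of characteristic $0$, and let $\Omega\supset K_0$ be uncountable and algebraically closed. If $p\in V(\Omega)$ is generic over $K_0$, then the closure of $[p]$ is a star with center $p$, and it is smooth at $p$.
\end{lem}

Proof. Among the stars in $V_\Omega$ that contain a point generic over $K_0$, choose one, $Z$, of maximal dimension. We claim:
\begin{quote}
If a rational curve $c$ passes through a center of $Z$, then every point of $c(\p^1)$ is a center of $Z$.
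\end{quote}
After reparametrizing $c$, it is enough to treat the point $c(0)$.

Let $y$ be the given center and $H\times\p^1\to Z$ the corresponding family. This family and $c$ are defined over a countable algebraically closed field $F$ with $K_0\subset F\subset\Omega$. Choose $(g,z)\in H\times\p^1$ generic over $F$. Then $x:=g(z)$ is generic in $Z$ over $F$, hence generic in $V$ over $K_0$. So $g$ is free by (\ref{facts}.3).

Consider the pairs $(b,\gamma)$, where $b\in\p^1$ and $\gamma$ is a free curve with $\gamma(0)=c(b)$. By (\ref{facts}.2) they form an $F$-scheme that is smooth over $\p^1$. Let $U$ be an irreducible component in which $g$ occurs. Since $U$ dominates $\p^1$, we can choose arbitrarily many points $(b_i,g_i)\in U(\Omega)$, each generic over $F$, with distinct $b_i\ne0,\infty$. If a closed $F$-subvariety of $V_F$ contains one $g_i(\p^1)$, then it contains every curve of $U$. It then contains $x$, and therefore all of $Z$.

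Regard $c$ as a section of $\p^1\times V_\Omega\to\p^1$, with teeth $g_i$. By (\ref{comb.lem}.1), some $g_i(\p^1)$ lies in a star $Z'$ with center $c(0)$. Enlarge the defining family of $Z'$ to an irreducible component of $\Hom(\p^1,V_\Omega;0\mapsto c(0))$. Then $Z'$ is defined over $F$, so $Z'\supset Z$. By maximality $Z'=Z$, and the claim is proved.

Now fix a center $y$ of $Z$ and take $x$ as above. By the claim, every point of $[y]=[x]$ is a center of $Z$, and in particular lies on $Z$. This set is dense in $Z$, since it contains the image of $H\times\p^1$. Also $Z$ is smooth at $x$, because $x$ is generic in $Z$. So the lemma holds for $x$. Both $x$ and $p$ are generic over $K_0$, so an automorphism of $\Omega/K_0$ carries $x$ to $p$.\qed

\begin{say}[Proof of (\ref{use.prop})]
Take a projective model of $Z$ over $B$ on which $f$ is a morphism, and resolve its singularities without changing the smooth locus. In the resolution, let $Y$ be the open set where the map to $B$ is smooth. It contains the generic fiber and every section. Thus $Y_K$ is projective and contains $Z^0$, and $p$ extends to a section $\sigma:B\to Y$. We use the notation of (\ref{comb.say}), with $t\in k(B)$.

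The family $H\times\p^1\to Z_{\bar K}$ lifts to $Y_{\bar K}$ after shrinking $H$. Indeed, for smooth $H$ the indeterminacy locus of the lift has codimension $\ge2$, so it does not dominate $H$. Hence $Y_{\bar K}$ is a star with center $p$. A general member $g$ of the family is very free by (\ref{facts}.3). Since $f$ is nonconstant, $d:=\deg(f\circ g)$ is positive.

The $k$-scheme of very free teeth $(b,g)$ with $\deg(f\circ g)=d$ thus has a $\bar K$-point. Let $U$ be a nonempty affine open subset of it. By (\ref{facts}.2), the map $(b,g)\mapsto g'(0)$ from $U$ to the total space of $N$ is smooth. So $U$ is smooth, and every component of $U_{\bar k}$ dominates that total space.

Choose a finite extension $k'/k$ with $U(k')\ne\emptyset$, and let $e$ be its degree. The Weil restriction of $U_{k'}$ to $k$ is smooth and has a $k$-point. Let $W$ be the connected component of this point. Then $W_{\bar k}$ is a product of $e$ components of $U_{\bar k}$. Given $m>0$, put
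$$
W_m=W^{(h+1)m},\qquad\mu=e(h+1)m,\qquad r=de(h+1).
$$
A geometric point of $W_m$ is a collection of $\mu$ teeth $(b_i,g_i)$, and these vary independently. In particular, for a general point the $b_i$ are distinct. Moreover, any $h$ of the linear forms $\eta\mapsto\eta(g_i)$ are then linearly independent. To see this, choose the teeth one at a time, and note that for $\eta\neq0$ the function $\eta(g)$ does not vanish identically on any component of $U_{\bar k}$. Since $\mu>h$, the hypothesis of (\ref{comb.lem}.2) holds.

Forming the comb commutes with the Galois action, because the teeth of a comb are unordered. We get a $k$-morphism from a dense open subset $W_m^0\subset W_m$ to the smooth locus of $M$. Note that $f(p)\ne\infty$ by (\ref{get.prop}.2), and that $d>0$. So the image lies in the open subset of the smooth locus where $(f\circ\phi)^{-1}(\infty)$ is finite. Let $M'$ be the connected component of this open subset that contains the image. As $k$ is large, $W_m^0$ has a $k$-point. Hence so does $M'$, and by largeness again $M'(k)$ is dense in $M'$.

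The divisors $(f\circ\phi)^*(\infty)$ form a finite flat family over $M'$. Its degree is $a+d\mu=a+rm$, where $a$ is the degree of $P_a=\pole f(p)$. Pushing these divisors forward to $B$ defines a morphism
$$
\rho:M'\to S^{a+rm}B.
$$
It sends a section $\phi$ to $\pole(f\circ\phi)$, and our combs to $P_a+d(b_1+\dots+b_\mu)$. Since the $b_i$ vary independently,
$$
\overline{\rho(M')}\supset P_a+d\cdot S^\mu B\supset P_a+r\cdot S^mB.
$$

By (\ref{comb.lem}.2), a general point $\phi$ of $M'$ is a section. Its generic point lies in $Z^0$. Indeed, fix one of our combs and a general $b_0\in B$. The condition that $\phi(b_0)$ avoid the closure of $Y_K\setminus Z^0$ holds at that comb, hence near it. Let $D_m\subset M'$ be a dense open subset consisting of such sections, and put $\rho_m=\rho|_{D_m}$. Then (\ref{main.thm}.2) follows from (\ref{get.prop}.2). Since $D_m(k)$ is dense in $M'$, we also get (\ref{main.thm}.1) and (\ref{main.thm}.3).\qed
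\end{say}

\begin{say}[Deformation of combs: proof of (\ref{comb.lem})]\label{comb.pf}
We may order the points $b_i$. Put $E=\phi^*T_{Y/B}$. Restriction to $B$ gives an exact sequence
$$
0\to\textstyle\bigoplus_i g_i^*T_{Y/B}(-1)\to E\to N\to0.
$$
The teeth are free, so $h^1(E)=h$. Thus (\ref{facts}.1) gives
$$
\dim_\phi M\ge h^0(E)+2\mu-h.
\eqno{(**)}
$$

(1) Requiring the value at $b_0$ to remain $\sigma(b_0)$ imposes $\rank N$ equations. By $(**)$, the resulting subscheme has dimension $>h^0(E)+\mu$ at $\phi$. On the other hand, the locus in $M$ where all $\epsilon_i$ vanish lies over a $\mu$-dimensional subvariety of $Q$, so its dimension at $\phi$ is $\le h^0(E)+\mu$. Hence there is an irreducible curve through $\phi$ along which the value at $b_0$ is fixed and some $\epsilon_i$ is not identically $0$. Over a dense open subset of this curve, restriction to the component $B$ gives a family of sections through $\sigma(b_0)$. By $(*)$, the closure of their union contains $g_i(\p^1)$.

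(2) View a tangent vector to $M$ at $\phi$ as a deformation over the ring $A$ of dual numbers, with $\delta^2=0$, and write $\epsilon_i=\lambda_i\delta$. Away from the $b_i$ it is a first order deformation of $\sigma$. So it gives a section $\xi$ of $N$ over $B\setminus\{b_1,\dots,b_\mu\}$.

We compute the pole of $\xi$ at $b_i$. With $s=t-t(b_i)$, the completed local ring of the deformed curve at the $i$th node is $A[[s,z]]/(sz-\lambda_i\delta)$. Local coordinates along the fibers of $Y\to B$ therefore pull back to a vector of the form
$$
\alpha(s)+\beta(z),\qquad\beta(0)=0,\quad\beta'(0)\equiv g_i'(0)\bmod\delta,
$$
where $\alpha,\beta$ are power series. Where $s\ne0$ we have $z=\lambda_i\delta/s$, and this vector becomes $\alpha(s)+\delta\lambda_ig_i'(0)/s$. So the polar part of $\xi$ at $b_i$ is $\lambda_ig_i'(0)/s$. The residue theorem for the $1$-form $\langle\eta,\xi\rangle$ now says that
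$$
\sum_i\lambda_i\,\eta(g_i)=0\quad\mbox{for all }\eta\in H^0(B,\omega_B\otimes N^*).
$$

By hypothesis $\eta\mapsto(\eta(g_i))_i$ is injective, so the solutions $(\lambda_i)$ of these equations form a space $L$ of dimension $\mu-h$. The motion of the $b_i$ accounts for at most $\mu$ further dimensions of $T_\phi M$, and the fiber of $M\to Q$ for $h^0(E)$. Therefore
$$
\dim T_\phi M\le h^0(E)+\mu+(\mu-h).
$$
Comparison with $(**)$ shows that $M$ is smooth at $\phi$ and that every element of $L$ comes from a tangent vector. If a coordinate $\lambda_i$ vanished on $L$, then by linear algebra $(\eta(g_j))_j$ would be the $i$th unit vector for some $\eta$. This is excluded by hypothesis, so $d\epsilon_i\ne0$ at $\phi$ for every $i$.\qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]
Assume that $\ddim_kD>n$. Then (\ref{get.prop}) and (\ref{use.prop}) provide $P_a$, $r$ and the maps $\rho_m$ satisfying (\ref{main.thm}.1--3). The image of $\rho_m$ has dimension $\ge m$. On functions of a fixed positive degree, taking the polar divisor is a morphism. So (\ref{dim.lem}) gives
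$$
\ddim_kD\ge\ddim_k\Pole_{a+rm}(D)\ge\ddim_k\rho_m(D_m(k))\ge m-1
$$
for every $m$. Hence $\ddim_kD=\infty$.\qed
\end{say}

\begin{lem}\label{dim.lem}
Let $\rho:W\to S$ be a morphism of $k$-varieties whose image has dimension $\ge m\ge1$. If $W$ is smooth and irreducible and has a $k$-point, then $\ddim_k\rho(W(k))\ge m-1$.
\end{lem}

Proof. Since $W(k)$ is dense, we may shrink $W$ and $S$ and compose $\rho$ with $m$ suitable functions. This reduces us to the case where $S=\A^m$, $\rho$ is smooth, and $\rho(w)=0$ for some $w\in W(k)$.

Let $\ell\subset\A^m$ be a $k$-line through $0$. The component of $\rho^{-1}(\ell)$ through $w$ is smooth and dominates $\ell$. By largeness it has a $k$-point that does not map to $0$. Thus $\rho(W(k))\setminus\{0\}$ projects onto $\p^{m-1}(k)$. The latter set has diophantine dimension $m-1$: as $k$ is uncountable, it contains a point generic over any given countable subfield.\qed

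\begin{thebibliography}{GHMS05}

\bibitem[Cam92]{Cam92}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem[Feh10]{Feh10}
A.~Fehm, \emph{Subfields of ample fields. Rational maps and definability}, J. Algebra \textbf{323} (2010), 1738--1744.

\bibitem[GHMS05]{GHMS05}
T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 671--692.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

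\bibitem[Kol02]{Kol02}
J.~Koll\'ar, \emph{Rationally connected varieties and fundamental groups}, arXiv:math/0203174.

\bibitem[Kol04]{Kol04}
J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708.

\bibitem[Kol08]{Kol08}
J.~Koll\'ar, \emph{Diophantine subsets of function fields of curves}, Algebra Number Theory \textbf{2} (2008), 299--311; arXiv:0708.3451.

\bibitem[Mor79]{Mor79}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[RS24]{RS24}
F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing stable maps}, arXiv:2407.01845.

\bibitem[Wal21]{Wal21}
E.~Walsberg, \emph{Topological proofs of results on large fields}, arXiv:2103.06868.

\end{thebibliography}

\end{document}
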